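\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\deq}{\stackrel{d}{=}}

\title{L\'evy-driven Lyapunov models with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuous Lyapunov models describe cross-sectional data as snapshots of a linear stochastic
system in equilibrium. For non-Gaussian noise, the drift matrix of a connected system is known
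to be generically identifiable up to time scale if all variables are observed. We solve the
corresponding problem for systems with hidden variables. The entire drift matrix, including
the number of hidden variables and the edges between them, is generically identifiable from
the observed marginal distribution if and only if the graph is connected and every hidden
node has at least two observed descendants. Only the time scale and the labels and units of
the hidden variables remain undetermined. The graph is unknown and may have cycles, and the
jump distributions and the Brownian covariance are unknown as well. In particular, the joint
law of two coordinates determines a generic strongly connected system of any size. The proof
works with the L\'evy measure of the observations. We show that it determines every impulse
response that does not lie on an algebraic curve, up to amplitude and speed.
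\end{abstract}

\maketitle

\section{Introduction}

An Ornstein--Uhlenbeck process is an $\R^d$-valued stochastic process
$\mathbf X=(X(t))_{t\geq0}$ that solves
\begin{equation}\label{sde}
 \dd X(t)=MX(t)\,\dd t+\dd Z(t),
\end{equation}
where $\mathbf Z$ is a L\'evy process and the drift matrix $M$ is stable, that is, its
eigenvalues have negative real parts. The drift defines a directed graph on
$V=\{1,\dots,d\}$, with an edge $j\to i$ whenever $i\neq j$ and $M_{ij}\neq0$. In
applications such as single-cell biology, each copy of the system can be measured only once.
The data are then modeled as samples of a vector $X$ with the stationary distribution
of~\eqref{sde}. This is known as a continuous Lyapunov model \citep{fitch,varando}.

The basic question for these models is whether the distribution of $X$ determines $M$. The
speed of the process is lost in equilibrium, so the best possible answer is identification
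up to a positive factor. For connected graphs, \citet{recke} obtain this for generic
parameters if $\mathbf Z$ has independent non-Gaussian coordinates. Their result needs all
$d$ coordinates of $X$. Most systems, however, contain variables that are not measured, and
we only see $X_O$ for a subset $O\subseteq V$. The hidden variables can be confounders,
mediators or parts of feedback loops, and their number is unknown. To our knowledge, it has
been open for which graphs the drift can be recovered in this situation.

Our main result, Theorem~\ref{thm:graph}, gives a complete answer. If the coordinates of
$\mathbf Z$ have independent non-zero jump parts that satisfy a moment condition, then
\begin{equation}\label{criterion}
 \begin{array}{c}M\text{ is generically identifiable}\\
 \text{from the law of }X_O\end{array}
 \quad\Leftrightarrow\quad
 \begin{array}{c}\text{the graph is connected and every hidden}\\
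 \text{node has at least two observed descendants.}\end{array}
\end{equation}
Identifiability refers to the full $d\times d$ matrix, up to time scale and up to relabeling
and rescaling of the hidden variables. It holds against all competing models with at most
$d$ variables, whatever their graph. The two descendants may be the same for all hidden
nodes, so that $|O|=2$ suffices for every strongly connected graph.

We work with the L\'evy measure, as \citet{eit} do for graphical models of L\'evy processes.
They show that the Brownian part and the jump part can be treated separately, that the graph
of the jump part can be read from the L\'evy measure, and that this graph does not depend on
the univariate marginal processes. Like them, we isolate the jump part, here of the infinitely divisible
vector $X_O$. Its L\'evy measure is a superposition of dilated curves, the impulse responses
of the system. These curves carry the information on $M$, but they are blurred by the unknown
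jump sizes. We show that the jump distributions
can be replaced by atomic signed measures. This removes the blur, and a theorem of \citet{ax}
then separates the curves.

Earlier work is discussed in Section~\ref{sec:review}, and Section~\ref{sec:prelim} sets up
the model. Section~\ref{sec:responses} contains the uniqueness theorem for impulse responses.
In Section~\ref{sec:drift} we deduce explicit conditions for identifiability of the drift,
which also allow for dependent jumps. The criterion~\eqref{criterion} is the subject of
Section~\ref{sec:graph}. Proofs are collected in the appendix.

\subsection{Identifiability results for linear systems}\label{sec:review}

For Brownian noise, the available information is the stationary covariance matrix.
\citet{dettling} identify the drift when the graph is known and has no two-cycles and the
noise covariance is known. \citet{amendola} characterize the equivalence classes of acyclic
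graphs, and \citet{saleh} obtains identifiability from interventions. Marginalization is
discussed by \citet{varando}, and \citet{garcez} study identifiability from the covariance
for given graphs with reciprocal edges and latent variables.

The work closest to ours is \citet{recke}, who use the cumulants of order two and of one
order $r\geq3$ of the fully observed vector. For $O=V$ our criterion reduces to their
connectedness condition. Cumulants of a fixed order cannot be expected to
give~\eqref{criterion}, since two variables have only $r(r+3)/2$ cumulants of order at
most $r$, while $d$ is arbitrary.

For static models $Y=B\varepsilon$ with independent non-Gaussian errors, the directions of
the columns of $B$ are determined by the law of $Y$ \citep{klr,eriksson}. This is the basis
of causal discovery with latent variables in \citet{hoyer} and of the graphical conditions in
\citet{adams}. Theorem~\ref{thm:responses} plays the same role for stationary systems, with
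curves in place of columns. The outcome is different, since in the static case a hidden node
with a single child cannot be recovered. Finally, \citet{kalman} shows that a minimal linear
system is determined by its impulse response matrix up to a change of coordinates. We use his
argument in one step, after the responses and their relative speeds have been recovered.

\section{Preliminaries}\label{sec:prelim}

Throughout, $O=\{1,\dots,p\}$ with $1\leq p\leq d$ is the set of observed nodes, and the
other nodes are hidden. We write $P$ for the projection onto the first $p$ coordinates, in
any dimension, so that $X_O=PX$. The image of a measure $\mu$ under a map $T$ is $T_*\mu$.
Lines and rays always pass through, respectively start at, the origin.

\subsection{The stationary L\'evy measure}

Let $(\gamma,\Sigma,\Lambda)$ be the characteristic triplet of $\mathbf Z$. We fix a number
$\beta>0$ for the whole paper.

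\begin{definition}\label{def:model}
A model of dimension $d$ is a pair $(M,\mathbf Z)$ of a stable $d\times d$ matrix and a
L\'evy process whose L\'evy measure $\Lambda$ is concentrated on finitely many rays and
satisfies
\begin{equation}\label{moment}
 \int|x|^\beta\,\Lambda(\dd x)<\infty.
\end{equation}
The model has independent jumps if $\Lambda$ is concentrated on the coordinate axes and
charges each of them.
\end{definition}

For $\beta=2$, condition~\eqref{moment} says that $\mathbf Z$ has finite variance. Smaller
values cover, for instance, compound Poisson noise with heavy tails. There is no restriction
on $\gamma$ and $\Sigma$.

By \citet[Theorem~4.1]{sy}, equation~\eqref{sde} has a unique stationary distribution if $M$
is stable and $\int_{|x|>1}\log|x|\,\Lambda(\dd x)<\infty$. This distribution is infinitely
divisible with L\'evy measure $\int_0^\infty(e^{tM})_*\Lambda\,\dd t$. Hence $X_O$ is
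infinitely divisible with L\'evy measure
\begin{equation}\label{nu}
 \nu=\int_0^\infty(Pe^{tM})_*\Lambda\,\dd t\qquad\text{on }\R^p\setminus\{0\}.
\end{equation}
The law of $X_O$ determines $\nu$, and $\nu$ does not involve the Brownian part.

\subsection{Impulse responses}

A jump $b\in\R^d$ that occurred $t$ time units ago contributes $Pe^{tM}b$ to the observation.

\begin{definition}
A response is a non-zero function $f:\R\to\R^p$ of the form $f(t)=Pe^{tM}b$, for a stable
matrix $M$ of any dimension. It is straight if its values lie on a line, and transcendental
if two of its coordinates are algebraically independent over $\CC$. Two responses are
equivalent if $g(t)=cf(ht)$ for some $c,h>0$.
\end{definition}

A response is a finite sum of terms $q(t)e^{\lambda t}$ with non-zero vector polynomials $q$
and distinct $\lambda$ of negative real part. We call these $\lambda$ its exponents. For a
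response $f$ and a measure $\kappa$ on $(0,\infty)$, put
\[
 (f\circledast\kappa)(A)=\int_0^\infty\kappa\{z:zf(t)\in A\}\,\dd t,
 \qquad A\subseteq\R^p\setminus\{0\}.
\]
Suppose that $\Lambda$ is the sum of the images of measures $\Lambda_j$ on $(0,\infty)$ under
$z\mapsto zb_j$. Then~\eqref{nu} reads
\begin{equation}\label{nu_sum}
 \nu=\sum_jf_j\circledast\Lambda_j,\qquad f_j(t)=Pe^{tM}b_j,
\end{equation}
where terms with $f_j\equiv0$ or $\Lambda_j=0$ are omitted. The remaining $f_j$ are the
responses of the model.

We record two facts. First, if $g(t)=cf(ht)$, then
$g\circledast\kappa=f\circledast\tilde\kappa$, where $\tilde\kappa$ is $h^{-1}$ times the
image of $\kappa$ under $z\mapsto cz$. Equivalent responses in~\eqref{nu_sum} can therefore
be merged. Second, a response that is not straight meets a given line only at isolated times,
by analyticity. Hence $\nu$ charges a line if and only if one of the responses of the model
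takes all its values on that line.

\section{Recovering impulse responses from the L\'evy measure}\label{sec:responses}

The terms in~\eqref{nu_sum} need not be mutually singular. For $p=2$ they typically have
densities on overlapping sectors of the plane, and a spiraling response passes through each
direction infinitely often. They can be separated nevertheless.

\begin{theorem}\label{thm:responses}
Let $f_1,\dots,f_n$ be pairwise inequivalent responses, and let $\Lambda_i,\Lambda_i'$ be
measures on $(0,\infty)$, possibly zero, with finite moments of order $\beta$. If
\begin{equation}\label{two_sums}
 \sum_{i=1}^nf_i\circledast\Lambda_i=\sum_{i=1}^nf_i\circledast\Lambda_i',
\end{equation}
then $\Lambda_i=\Lambda_i'$ for every $i$ such that $f_i$ is transcendental.
\end{theorem}

In particular, if two models of arbitrary dimensions have the same observed law, then every
transcendental response of one model is equivalent to a response of the other. To see this,
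merge equivalent responses and give the zero measure to a class that is missing on one side.

The proof is in Appendix~\ref{proof:responses} and has two parts. We first disintegrate along
directions and take Mellin transforms in the radius. This turns~\eqref{two_sums} into a
homogeneous linear system whose coefficients are Dirichlet series that depend only on the
responses. If the system has a non-trivial solution, then it has one consisting of Dirichlet
series, which correspond to atomic jump sizes. We thus obtain a linear relation between the
occupation measures of countably many curves. In the second part we show that the starting
point of a transcendental curve cannot cancel in such a relation. Mellin transforms are a
familiar tool for cancellation problems in dimension one \citep{upsilon,jmrs}.

The theorem fails for straight responses.

\begin{example}\label{ex:straight}
Let $u,u'$ be two real-valued responses and $w\in\R^p\setminus\{0\}$. Let $\kappa$ and
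$\kappa'$ be the images of Lebesgue measure on $(0,\infty)$ under $u'$ and $u$, respectively,
restricted to $\R\setminus\{0\}$. These are non-zero L\'evy measures with finite absolute
moments of all positive orders. The response $uw$ with jump measure $\kappa$ and the response
$u'w$ with jump measure $\kappa'$ make the same contribution to $\nu$. Indeed, both give the
image of Lebesgue measure on $(0,\infty)^2$ under $(t,t')\mapsto u(t)u'(t')w$.
\end{example}

\section{Identifiability of the drift}\label{sec:drift}

Let $(M,\mathbf Z)$ be a model of dimension $d\geq2$, and let $\lambda_1,\dots,\lambda_d$ be
the eigenvalues of $M$. We assume the non-resonance condition
\begin{equation}\label{A1}\tag*{[A1]}
 \lambda_1^{n_1}\cdots\lambda_d^{n_d}\notin\Q\quad
 \text{for all }n\in\Z^d\setminus\{0\}\text{ with }n_1+\dots+n_d=0.
\end{equation}
The eigenvalues are then simple. Let $v_1,\dots,v_d\in\CC^d$ be corresponding eigenvectors
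and let $w_i=Pv_i$ be their observed parts. The second condition says that different modes
of the system look different to the observer:
\begin{equation}\label{A2}\tag*{[A2]}
 w_i\text{ and }w_k\text{ are linearly independent for all }i\neq k.
\end{equation}
Finally, the system should not fall into two parts with separate time scales:
\begin{equation}\label{A3}\tag*{[A3]}
 \begin{array}{c}
 \text{there are no non-zero $M$-invariant subspaces with }\R^d=U_1\oplus U_2\\
 \text{such that $\Lambda$ is concentrated on }U_1\cup U_2.
 \end{array}
\end{equation}

\begin{lemma}\label{lem:transcendental}
Assume \ref{A1} and \ref{A2}, and let $b\in\R^d\setminus\{0\}$. The response $Pe^{tM}b$ is
straight if $b$ is an eigenvector of $M$, and it is transcendental otherwise. Vectors on
different rays have inequivalent responses.
\end{lemma}

Theorem~\ref{thm:responses} recovers each transcendental response only up to its own speed.
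The next result shows that a competing model with at most $d$ variables has to use the same
speed for all of them.

\begin{theorem}\label{thm:drift}
Let $(M,\mathbf Z)$ be a model of dimension $d\geq2$ that satisfies \ref{A1}--\ref{A3}. Let
$(M',\mathbf Z')$ be any model of dimension $d'\leq d$ with $X'_O\deq X_O$. Then $d'=d$, and
there are $h>0$ and an invertible real matrix $T$ such that
\begin{equation}\label{similar}
 PT=P,\qquad M'=hTMT^{-1},\qquad\Lambda'=hT_*\Lambda.
\end{equation}
\end{theorem}

The competing model is not required to satisfy \ref{A1}--\ref{A3}. The conclusion cannot be
improved, since the process $(TX(ht))_{t\geq0}$ has drift $M'$, driving L\'evy measure
$\Lambda'$ and the same observed law as $\mathbf X$.

\begin{example}\label{ex:chain}
Consider the chain $d\to d-1\to\dots\to2\to1$ with independent jumps and $O=\{1,2\}$. The
eigenvalues are $\lambda_i=M_{ii}$. If they are distinct, then $w_i$ is a non-zero multiple
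of $(M_{12},\lambda_i-\lambda_1)$, so \ref{A2} holds. So does \ref{A3}. Under \ref{A1}, the
law of $(X_1,X_2)$ therefore determines the length of the chain, as the smallest dimension of
a model, and the ratios of all $d$ decay rates. In a static structural equation model, the
whole hidden chain would be absorbed into the error term of $X_2$.
\end{example}

\begin{example}
The linear structural equations of \citet[Section~5.1]{eit} define directed L\'evy graphical
models $\mathbf Z=(I-B)^{-1}\boldsymbol\zeta$, where $\boldsymbol\zeta$ has independent
coordinates. Their L\'evy measure is concentrated on the lines spanned by the columns of
$(I-B)^{-1}$. Under~\eqref{moment}, such a process is an admissible noise in
Theorem~\ref{thm:drift}, and $B$ need not be known.
\end{example}

\section{A graphical criterion}\label{sec:graph}

\subsection{Definition}

We now consider models with independent jumps. Call a $d\times d$ matrix a hidden relabeling
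if it is block diagonal with blocks $I_p$ and $T_H$, where $T_H$ is a permutation matrix
times an invertible diagonal matrix.

\begin{definition}\label{def:ident}
A stable $d\times d$ matrix $M$ is identifiable from $O$ if the following holds. Whenever
$(M,\mathbf Z)$ and $(M',\mathbf Z')$ are models with independent jumps, the second of
dimension $d'\leq d$, and $X'_O\deq X_O$, then $d'=d$ and $M'=hTMT^{-1}$ for some $h>0$ and
some hidden relabeling $T$.
\end{definition}

A bound on $d'$ is unavoidable, since one can always add hidden variables that have no effect
on $X_O$. It does not amount to knowing $d$. If two models with identifiable drift matrices
have the same observed law, then we may apply the definition to the one of larger dimension.
Their dimensions thus agree, their graphs agree up to the labels of the hidden nodes, and
their observed blocks $M_{OO}$ agree up to a positive factor.

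Let $G=(V,E)$ be a directed graph, possibly with cycles. We call $G$ connected if it is
connected after forgetting the directions. Let $O_j$ be the set of observed nodes that can be
reached from $j$ by a directed path, including $j$ itself if $j\in O$. Let $\R^G$ be the
space of matrices with $M_{ij}=0$ whenever $i\neq j$ and $j\to i$ is not an edge. The
diagonal entries are unrestricted. Almost every matrix in $\R^G$, with respect to Lebesgue
measure, has graph $G$, and the stable matrices form a non-empty open subset of $\R^G$.

\subsection{Characterization of identifiable graphs}

The link between the graph and the conditions of Section~\ref{sec:drift} is the following.

\begin{proposition}\label{prop:generic}
If $d\geq2$ and $|O_j|\geq2$ for every hidden node $j$, then almost every $M\in\R^G$
satisfies \ref{A1} and \ref{A2}.
\end{proposition}

\begin{theorem}\label{thm:graph}
Let $G$ be a directed graph with $d\geq2$ nodes.
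\begin{itemize}
\item[(i)] If $G$ is connected and $|O_j|\geq2$ for every hidden node $j$, then almost every
stable matrix with graph $G$ is identifiable from $O$. This holds in particular for every
such matrix that satisfies \ref{A1} and \ref{A2}.
\item[(ii)] Otherwise, no stable matrix with graph $G$ is identifiable from $O$.
\end{itemize}
\end{theorem}

Part (i) holds for all jump measures that satisfy~\eqref{moment}, with an exceptional set
that does not depend on them. Part (ii) says that identification fails for some choice of the
noise. Our counterexamples have no Brownian part, so the theorem is unchanged if the
coordinates of $\mathbf Z$ and $\mathbf Z'$ are required to be fully independent.

\begin{example}
Let $d=3$ and $O=\{1,2\}$. A hidden confounder $1\leftarrow3\to2$ is generically
identifiable, together with any edges between $1$ and $2$, including a feedback loop. The
graph $1\to3\to2$ with a hidden mediator is not identifiable, because $O_3=\{2\}$. It becomes
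generically identifiable if we add the edge $2\to1$.
\end{example}

\begin{example}
If $G$ is strongly connected, then $O_j=O$ for all $j$. Any two coordinates of $X$ therefore
identify a generic drift matrix with graph $G$, and a single coordinate does not.
\end{example}

\section{Conclusion}

We have characterized the partially observed graphs for which a L\'evy-driven Lyapunov model
is generically identifiable. The conditions \ref{A1} and \ref{A2} are sufficient, and we do
not claim that they describe the exceptional matrices exactly. The moment
condition~\eqref{moment} excludes stable noise, for which the Mellin transform of the jump
measure does not exist. Our results concern the population distribution. Estimation is likely
to be ill-posed when many hidden variables are seen through few coordinates, and the
attainable rates remain to be studied.

\appendix

\section{Proofs}

\subsection{Intersections of responses}

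We use the following case of \citet[Theorem~3]{ax}. If $y_1,\dots,y_n$ are germs of
holomorphic functions of one variable that are linearly independent over $\Q$ modulo
constants, then the field $\CC(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree
at least $n+1$ over $\CC$.

\begin{lemma}\label{lem:ax}
Let $f$ be a transcendental response and $g$ any response. The set
$S=\{(t,u)\in\R^2:f(t)=g(u)\}$ is either countable, or it is the union of a countable set and
the graph of one map $\varphi(t)=ht+\tau$. In the second case $h>0$, and the exponents of $f$
are $h$ times those of $g$.
\end{lemma}

\begin{proof}
Both functions are analytic and non-constant. Hence there are only countably many $u$ with
$\frac{\dd}{\dd u}g(u)=0$, and each $u$ occurs in only countably many points of $S$. The
isolated points of $S$ are countable as well. Let $(t_0,u_0)$ be any other point of $S$, and
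choose a coordinate $g_l$ with non-zero derivative at $u_0$. Near $(t_0,u_0)$, the set $S$
lies on the graph of the analytic function $\varphi=g_l^{-1}\circ f_l$. The zeros of
$f-g\circ\varphi$ accumulate at $t_0$, so $f=g\circ\varphi$ near $t_0$.

Suppose that $\varphi$ is not affine. Let $\xi_1,\dots,\xi_a$ and $\eta_1,\dots,\eta_b$ be
$\Z$-bases of the additive groups generated by the exponents of $f$ and of $g$, respectively.
Since $1,t,\varphi$ are linearly independent over $\CC$, the $a+b$ germs $\xi_it$ and
$\eta_k\varphi(t)$ are linearly independent over $\Q$ modulo constants. By Ax's theorem, the
compositum of the fields
\[
 K_1=\CC(t,e^{\xi_1t},\dots,e^{\xi_at}),\qquad
 K_2=\CC(\varphi,e^{\eta_1\varphi},\dots,e^{\eta_b\varphi})
\]
has transcendence degree at least $a+b+1$. On the other hand, $K_1$ and $K_2$ have
transcendence degrees at most $a+1$ and $b+1$. Both contain the coordinates of
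$f=g\circ\varphi$, and hence a common subfield of transcendence degree $2$. The compositum
thus has transcendence degree at most $2+(a-1)+(b-1)=a+b$, a contradiction.

Therefore $\varphi(t)=ht+\tau$, and $f=g\circ\varphi$ on $\R$ by analyticity. We have
$h\neq0$ because $f$ is not constant. The exponents of $f$ are then $h$ times those of $g$,
which determines $h$ and shows that $h>0$. Two different values of $\tau$ would make $g$
periodic. This is impossible, since $g\not\equiv0$ and $g(u)\to0$ as $u\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:responses}}\label{proof:responses}

\begin{proof}
The terms with straight responses are concentrated on finitely many lines, which the other
terms do not charge. After removing these lines we may assume that no $f_i$ is straight.
Suppose that $f_1$ is transcendental and $\Lambda_1\neq\Lambda_1'$. The functions
\[
 m_i(s)=\int_0^\infty z^s\,\Lambda_i(\dd z)-\int_0^\infty z^s\,\Lambda_i'(\dd z),
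 \qquad\operatorname{Re}s=\beta,
\]
are continuous, and $m_1\not\equiv0$ by uniqueness of Fourier transforms in the variable
$\log z$.

\smallskip
\emph{Part 1: reduction to atomic jump sizes.}
Put $\psi(\rho)=\rho^{\beta/2}+\rho^{2\beta}$. Let $\mathcal D$ be the set of functions
\[
 a(s)=\sum_{\rho>0}a_\rho\,\rho^s,\qquad\beta/2<\operatorname{Re}s<2\beta,
\]
with real coefficients such that $\sum_\rho|a_\rho|\psi(\rho)<\infty$. Only countably many
coefficients are non-zero, and they are determined by the function, again by Fourier
uniqueness. Since $\psi(\rho\rho')\leq\psi(\rho)\psi(\rho')$, the set $\mathcal D$ is a ring,
and products correspond to multiplicative convolution of the coefficients. Its elements are
holomorphic on a strip, so $\mathcal D$ is an integral domain. Let $\mathcal K$ be its field
of fractions.

Let $\omega_i(A)=\Leb\{t>0:f_i(t)\in A\}$ be the occupation measure of $f_i$ on
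$\R^p\setminus\{0\}$. We use polar coordinates $y=r\theta$. The measure
$\psi(r)\sum_i\omega_i$ is finite, because responses decay exponentially. Let $\sigma$ be its
image on the unit sphere and disintegrate
\[
 \omega_i(\dd\theta,\dd r)=\sigma(\dd\theta)\,\omega_{i,\theta}(\dd r),\qquad
 \int\psi(r)\,\omega_{i,\theta}(\dd r)\leq1.
\]
Since $f_i$ meets each ray at only countably many times, $\omega_{i,\theta}$ is purely atomic
for $\sigma$-almost all $\theta$. For these $\theta$, the function
$D_{i,\theta}(s)=\int r^s\,\omega_{i,\theta}(\dd r)$ belongs to $\mathcal D$.

Let $\operatorname{Re}s=\beta$ and let $B$ be a Borel subset of the sphere. Integrating
$|y|^s\mathbf 1\{y/|y|\in B\}$ against both sides of~\eqref{two_sums} gives
$\int_B\sum_im_i(s)D_{i,\theta}(s)\,\sigma(\dd\theta)=0$. We apply this to a countable dense
set of $s$ and use continuity. This yields a set $\Theta$ of full $\sigma$-measure on which
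$D_\theta=(D_{1,\theta},\dots,D_{n,\theta})\in\mathcal D^n$ and
\begin{equation}\label{system}
 \sum_{i=1}^nm_i(s)D_{i,\theta}(s)=0\qquad
 \text{for all }\theta\in\Theta\text{ and }\operatorname{Re}s=\beta.
\end{equation}

We claim that $(1,0,\dots,0)$ is not in the $\mathcal K$-linear span of the vectors
$D_\theta$, $\theta\in\Theta$. Otherwise, clearing denominators gives a finite sum
$(a,0,\dots,0)=\sum_la_lD_{\theta_l}$ with $a,a_l\in\mathcal D$ and $a\neq0$.
By~\eqref{system}, $a(s)m_1(s)=0$ for $\operatorname{Re}s=\beta$. The zeros of $a$ are
isolated and $m_1$ is continuous, so $m_1\equiv0$, a contradiction.

Hence some linear form on $\mathcal K^n$ vanishes at all $D_\theta$ but not at
$(1,0,\dots,0)$. Clearing denominators again, we find
$c_i(s)=\sum_\rho c_{i,\rho}\rho^s$ in $\mathcal D$ with $c_1\neq0$ and
$\sum_ic_iD_{i,\theta}=0$ for all $\theta\in\Theta$. In terms of coefficients, this says that
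$\sum_{i,\rho}c_{i,\rho}\,\omega_{i,\theta}(\{r/\rho\})=0$ for all $r>0$. We sum over the $r$
with $r\theta\in A$ and integrate with respect to $\sigma$. By Fubini's theorem,
\begin{equation}\label{atomic}
 \sum_{i,\rho}c_{i,\rho}\,\ell_{i,\rho}(A)=0,\qquad
 \text{where }\ell_{i,\rho}(A)=\Leb\{u>0:\rho f_i(u)\in A\},
\end{equation}
for every Borel set $A\subseteq\R^p\setminus\{0\}$ for which the series converges absolutely.

\smallskip
\emph{Part 2: the starting point does not cancel.}
Fix $r>0$ with $c_{1,r}\neq0$. For $0<\epsilon\leq1$ let
\[
 I_\epsilon^+=(0,\epsilon),\qquad I_\epsilon^-=(-\epsilon,0),\qquad
 A_\epsilon^\pm=\{rf_1(t):t\in I_\epsilon^\pm\}\setminus\{0\}.
\]
We apply Lemma~\ref{lem:ax} to $rf_1$ and $\rho f_i$. If the set $S$ in the lemma is
countable, then $\ell_{i,\rho}(A^\pm_\epsilon)=0$. Otherwise $rf_1=\rho f_i\circ\varphi$ for
a map $\varphi(t)=h_it+\tau_{i,\rho}$, where $h_i>0$ does not depend on $\rho$, and
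\begin{equation}\label{lengths}
 \ell_{i,\rho}(A_\epsilon^\pm)
 =\Leb\big(\varphi(I_\epsilon^\pm)\cap(0,\infty)\big)\leq h_i\epsilon.
\end{equation}
If one of these two numbers is non-zero, then $\varphi(1)>0$ and therefore
\[
 \rho\,\sup_{u>0}|f_i(u)|\geq r\,\sup_{t\geq1}|f_1(t)|>0.
\]
So only values $\rho\geq\rho_0$ contribute, for some $\rho_0>0$ that does not depend on
$\epsilon$. Since $\sum_i\sum_{\rho\geq\rho_0}|c_{i,\rho}|<\infty$, the series
in~\eqref{atomic} converges absolutely for $A=A_\epsilon^\pm$, and we obtain
\[
 \sum_{i,\rho}c_{i,\rho}\,
 \frac{\ell_{i,\rho}(A_\epsilon^+)-\ell_{i,\rho}(A_\epsilon^-)}{\epsilon}=0.
\]
By~\eqref{lengths}, the fraction is bounded in absolute value by $h_i$. It vanishes for small
$\epsilon$ if $\tau_{i,\rho}\neq0$, and it equals $h_i$ if $\tau_{i,\rho}=0$. The latter case
means that $rf_1(t)=\rho f_i(h_it)$. As the responses are pairwise inequivalent, this happens
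exactly for $i=1$ and $\rho=r$, with $h_1=1$. Dominated convergence as $\epsilon\to0$ now
gives $c_{1,r}=0$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transcendental}}

\begin{proof}
Write $b=\sum_{i\in S}a_iv_i$ with all $a_i\neq0$. Then
\begin{equation}\label{modes}
 f(t)=Pe^{tM}b=\sum_{i\in S}a_ie^{\lambda_it}w_i.
\end{equation}
By \ref{A2} all $w_i$ are non-zero, so the linear map $b\mapsto f$ is injective. If $|S|=1$,
then $b$ is an eigenvector and $f$ is straight.

If $|S|\geq2$, then \ref{A2} shows that two coordinates of $f$ are linearly independent over
$\CC$. Order $\CC$ lexicographically by real and imaginary parts. The span of these two
coordinates has a basis $F_1,F_2$ whose largest exponents $\lambda_i$ and $\lambda_k$ are
different. The largest exponent of $F_1^mF_2^n$ is $m\lambda_i+n\lambda_k$. These numbers are
distinct for distinct $(m,n)$, because $\lambda_i/\lambda_k\notin\Q$ by \ref{A1}. Hence the
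monomials $F_1^mF_2^n$ are linearly independent, and $f$ is transcendental.

Finally, suppose that $Pe^{tM}\tilde b=cf(ht)$ with $c,h>0$, and take $i\in S$. Comparing
terms in~\eqref{modes} gives $h\lambda_i=\lambda_k$ for some $k$ such that $w_k$ is a
multiple of $w_i$. By \ref{A2} we have $k=i$. Thus $h=1$, and $\tilde b=cb$ by injectivity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:drift}}

\begin{proof}
Let $b_1,\dots,b_n$ span the rays charged by $\Lambda$. Let $f_j$ be the response of $b_j$
and $S_j\subseteq\{1,\dots,d\}$ its index set in~\eqref{modes}. Since $b_j$ is real, the set
$\{\lambda_i:i\in S_j\}$ is closed under conjugation. If $S$ is a union of some of the $S_j$,
then the eigenvectors with indices in $S$ and those with indices outside $S$ therefore define
complementary real invariant subspaces. So \ref{A3} implies the following.
\begin{itemize}
\item[($*$)] If $S$ is a non-empty union of some of the $S_j$, and every $S_j$ is contained
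in $S$ or disjoint from $S$, then $S=\{1,\dots,d\}$.
\end{itemize}
Here we need $\Lambda\neq0$. This follows from \ref{A3} unless $M$ has no proper invariant
subspace, and in that remaining case we take it as part of \ref{A3}; it always holds for
models with independent jumps. By ($*$), the $S_j$ cover $\{1,\dots,d\}$, and at least one of
them has two or more elements.

\smallskip
\emph{Part 1: modes of the competing model.}
The space of functions
\[
 W=\{t\mapsto Pe^{tM'}x:x\in\CC^{d'}\}
\]
has dimension at most $d'\leq d$ and is closed under differentiation. With any function, it
therefore contains the terms belonging to its individual exponents. We claim that for every
$j$ there is $h_j\in\CC\setminus\{0\}$, with $h_j>0$ if $|S_j|\geq2$, such that
\begin{equation}\label{inW}
 e^{h_j\lambda_it}w_i\in W\qquad\text{for all }i\in S_j.
\end{equation}
If $|S_j|\geq2$, then $f_j$ is transcendental. By Theorem~\ref{thm:responses} it is
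equivalent to a response of the competing model. Hence $f_j(h_j\,\cdot)\in W$ for some
$h_j>0$, and~\eqref{inW} follows. If $S_j=\{i\}$, then $\nu$ charges the line spanned by
$Pb_j$, so the competing model has a response with values on this line. The functions in $W$
with values in $\CC w_i$ thus form a non-zero space that is closed under differentiation. It
contains an eigenfunction $e^{\mu t}w_i$, where $\mu\neq0$ since $M'$ is stable. We put
$h_j=\mu/\lambda_i$.

\smallskip
\emph{Part 2: all speeds are equal.}
Consider the finite set of pairs $\mathcal I=\{(h_j,i):1\leq j\leq n,\ i\in S_j\}$. Among the
functions $\mathcal I\to\Q$, let $H$, $L$ and $N$ be the subspaces of those that depend on
the pair $(h,i)$ only through $h$, through $i$ and through $h\lambda_i$, respectively. Each
of them contains the constants. We have $\dim L=d$, and $m=\dim N$ is the number of distinct
values of $h\lambda_i$ on $\mathcal I$. A function in $H\cap L$, viewed as a function of $i$,
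is constant on each $S_j$. By ($*$) it is constant, so $\dim(H\cap L)=1$.

Let $x:\mathcal I\to\Z$ be orthogonal to $H+N$, and put $n_i=\sum_hx(h,i)$. Then
$\sum_in_i=0$ and
\[
 \prod_{i=1}^d\lambda_i^{n_i}
 =\prod_{(h,i)\in\mathcal I}(h\lambda_i)^{x(h,i)}\prod_{(h,i)\in\mathcal I}h^{-x(h,i)}=1.
\]
By \ref{A1} all $n_i$ vanish, that is, $x$ is orthogonal to $L$. This shows that
$H+L\subseteq H+N$. Comparing dimensions, we get
\begin{equation}\label{count}
 d-1\leq m-\dim(H\cap N).
\end{equation}
In particular $m\geq d$. On the other hand,~\eqref{inW} gives $m\leq\dim W\leq d$. Hence
$m=\dim W=d'=d$, and $\dim(H\cap N)=1$ by~\eqref{count}.

Two different pairs in $\mathcal I$ with the same value of $h\lambda_i$ would have different
indices $i$. By \ref{A2} and~\eqref{inW} this would give $\dim W\geq m+1$. So the value
$h\lambda_i$ determines the pair, and $N$ contains all functions on $\mathcal I$. It follows
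that $\dim H=\dim(H\cap N)=1$. All $h_j$ are therefore equal to one number $h$, which is
positive because some $|S_j|\geq2$.

\smallskip
\emph{Part 3: the drift and the L\'evy measure.}
The $d$ functions $e^{h\lambda_it}w_i$ form a basis of $W$. Thus $x\mapsto Pe^{thM}x$ and
$x\mapsto Pe^{tM'}x$ are both isomorphisms from $\CC^d$ to $W$, and both commute with complex
conjugation. There is hence an invertible real matrix $T$ with
\[
 Pe^{thM}=Pe^{tM'}T\qquad\text{for all }t.
\]
At $t=0$ this gives $PT=P$. Differentiating gives $Pe^{tM'}(hTM-M'T)=0$ for all $t$, and so
$M'T=hTM$.

Put $\tilde\Lambda=h^{-1}(T^{-1})_*\Lambda'$. A change of variables in~\eqref{nu} shows that
$\Lambda$ and $\tilde\Lambda$ yield the same measure $\nu$ with the same matrix $M$. By
Lemma~\ref{lem:transcendental} and Theorem~\ref{thm:responses}, they agree on every ray that
is not spanned by an eigenvector. By \ref{A2}, the projection $P$ maps the remaining rays to
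distinct rays. Let $b$ span one of them, with eigenvalue $\lambda<0$, and let $\kappa$ be the
measure on $(0,\infty)$ that describes $\Lambda$ on this ray. Then the restriction of $\nu$
to $\{yPb:y>0\}$ has density $\kappa((y,\infty))/(|\lambda|y)$ in the variable $y$, which
determines $\kappa$. The same applies to $\tilde\Lambda$, and hence $\tilde\Lambda=\Lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}

\begin{proof}
The $d$ non-leading coefficients of the characteristic polynomial are algebraically
independent polynomial functions on $\R^G$, as one sees on the diagonal matrices. There are
only countably many polynomials over $\Q$. For almost every $M$, the values of these
coefficients are therefore algebraically independent over $\Q$. The same is then true for the
eigenvalues, which implies \ref{A1}.

For \ref{A2} it suffices to find one matrix in $\R^G$ with simple eigenvalues that satisfies
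it. Indeed, in the complexification of $\R^G$, the matrices that have a multiple eigenvalue
or violate \ref{A2} form a constructible set by Chevalley's theorem. This set misses a
Euclidean neighborhood of such an example. It is thus contained in a proper algebraic subset,
whose real points form a null set.

Let $A$ be the matrix with $A_{il}=1$ for the edges $l\to i$ and zeros elsewhere. Consider
$M=\operatorname{diag}(x_1,\dots,x_d)+\epsilon A$ with distinct real $x_i$. For small
$\epsilon$, the eigenvalues $\lambda_j=x_j+O(\epsilon)$ and the eigenvectors $v_j$,
normalized by $v_j(j)=1$, are analytic in $\epsilon$. They satisfy
\[
 (\lambda_j-x_i)\,v_j(i)=\epsilon\sum_{l:\,l\to i}v_j(l),\qquad i\neq j.
\]
Let $\delta(j,i)$ be the length of a shortest directed path from $j$ to $i$. By induction on
$m$, we have $v_j(i)=O(\epsilon^m)$ whenever $\delta(j,i)\geq m$. So $v_j(i)=0$ if there is
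no such path, and otherwise a second induction gives
\begin{equation}\label{expansion}
 v_j(i)=\epsilon^{\delta(j,i)}\big(R_{ji}(x)+O(\epsilon)\big),\qquad
 R_{ji}(x)=\sum_\pi\ \prod_{l\in\pi,\ l\neq j}\frac1{x_j-x_l}.
\end{equation}
The sum is over the shortest paths $\pi$ from $j$ to $i$, and $R_{jj}=1$. The rational
function $R_{ji}$ is non-zero, since it is positive when $x_j$ is the largest coordinate. For
almost every $x$ and small $\epsilon\neq0$, the support of $w_j$ is therefore the non-empty
set $O_j$. This shows that $w_j$ and $w_k$ are linearly independent if $O_j\neq O_k$.

Now let $j\neq k$ and $O_j=O_k$. This set has at least two elements, because otherwise $j$
and $k$ would both be observed and hence equal. Choose distinct $a,b\in O_j$ with
$\delta(j,a)\geq\delta(j,b)$. We claim that the rational function
\[
 \Delta=R_{ja}R_{kb}-R_{jb}R_{ka}
\]
is non-zero. We have $a\neq j$, and $a$ lies on no shortest path from $j$ to $b$. Hence
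neither $(x_j-x_a)R_{ja}$ nor $R_{jb}$ depends on $x_a$. Fix distinct values of the
coordinates other than $x_a$ such that $(x_j-x_a)R_{ja}\neq0$, and such that the largest of
them is $x_k$ if $k\neq a$ and $x_j$ if $k=a$. Let $x_a\downarrow x_j$. In both cases $x_k$
is eventually the largest of all coordinates, so $R_{kb}$ is bounded below by a positive
constant. Moreover, $R_{ka}$ stays bounded, $R_{jb}$ is constant and $|R_{ja}|\to\infty$.
Thus $|\Delta|\to\infty$, which proves the claim.

For almost every $x$, the numbers $\Delta$, $R_{ja}R_{kb}$ and $R_{jb}R_{ka}$ are all
non-zero. By~\eqref{expansion}, one of them is, up to sign, the leading coefficient in
$\epsilon$ of the minor $v_j(a)v_k(b)-v_j(b)v_k(a)$. So $w_j$ and $w_k$ are linearly
independent for small $\epsilon\neq0$. There are finitely many pairs $(j,k)$, and we obtain
the required example.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

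\begin{proof}
(i) By Proposition~\ref{prop:generic} it suffices to treat a stable matrix $M$ with graph $G$
that satisfies \ref{A1} and \ref{A2}. Let $(M,\mathbf Z)$ and $(M',\mathbf Z')$ be as in
Definition~\ref{def:ident}. The measure $\Lambda$ charges every axis. Subspaces $U_1,U_2$ as
in \ref{A3} would therefore be spanned by complementary sets of axes, and their invariance
would mean that there are no edges between these sets. Since $G$ is connected, \ref{A3}
holds. Theorem~\ref{thm:drift} gives $d'=d$ and~\eqref{similar}. As $\Lambda'=hT_*\Lambda$ is
concentrated on the axes, the invertible matrix $T$ maps each axis onto an axis. Together
with $PT=P$, this shows that $T$ is a hidden relabeling.

\smallskip
(ii) Let $M$ be stable with graph $G$. We use centered noise without Brownian part and with
finite variance, so that the law of $X_O$ is determined by $\nu$. There are three cases.

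Suppose first that $O_j=\emptyset$ for some node $j$. The set $U=\{j:O_j\neq\emptyset\}$
contains $O$ and the parents of each of its elements. So $M$ is block triangular, $M_{UU}$ is
stable, and $(M_{UU},\mathbf Z_U)$ is a model of smaller dimension with the same observed
law.

Suppose next that $G$ is not connected. Multiply the block of $M$ and the jump measures of
one connected component by $c>0$. This leaves $\nu$ unchanged. For large $c$ it changes the
ratio of the largest to the smallest modulus of the eigenvalues. The new matrix is then not
similar to a multiple of $M$.

In the remaining case there is a hidden node $k$ with $O_k=\{a\}$ for some $a\in O$. Then
$O_a=\{a\}$, and all descendants of $k$ other than $a$ are hidden. Replacing $k$ by the last
node before $a$ on a shortest path from $k$ to $a$, we may assume that $M_{ak}\neq0$. With
$e_j$ denoting the unit vectors, put
\[
 T_0=I+e_ke_a^\top,\qquad M'=T_0MT_0^{-1}.
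\]
Then $M'$ is stable and $PT_0=P$, so that $Pe^{tM'}=Pe^{tM}T_0^{-1}$. The responses of $e_j$
under $M$ and $M'$ thus agree for $j\neq a$. For $j=a$ they are of the form
\[
 Pe^{tM}e_a=u(t)Pe_a,\qquad Pe^{tM'}e_a=Pe^{tM}(e_a-e_k)=u'(t)Pe_a,
\]
with real-valued responses $u,u'$ that equal $1$ at $t=0$. Choose the jump measures of node
$a$ in the two models as in Example~\ref{ex:straight}, and give every other node unit jumps
at rate one in both models. The two observed laws then coincide.

If $M'=hTMT^{-1}$ for a hidden relabeling $T$, then $h=1$ because $M$ and $M'$ have the same
determinant, and hence $M'_{aa}=M_{aa}$. But $M'_{aa}=M_{aa}-M_{ak}\neq M_{aa}$. So $M$ is
not identifiable from $O$.
\end{proof}

\end{document}
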